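# Instability of Schwarzschild black hole in non-local gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the linear stability problem of the Schwarzschild black hole in the unitary and renormalizable non-local gravity with $\gamma_2(\square)=-2\gamma_0(\square)$, for form factors of Kuz'min–Tomboulis type. The black hole is unstable for every value of its mass. Each sufficiently high odd-parity multipole contains an exponentially growing mode that is smooth on the future horizon and decays at infinity, and the growth rates are unbounded. At an explicit radius there is also a spherical mode whose growth rate equals the surface gravity. The known stability of the theory built from the Lichnerowicz operator therefore does not extend to the theory built from the d'Alembertian.

## 1. Introduction

Non-local gravity with an asymptotically polynomial form factor is ghost-free around Minkowski spacetime and super-renormalizable [1–3]. It admits every Ricci-flat metric as a solution [4], so one must ask whether its Schwarzschild black hole is stable.

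Calcagni and Modesto [5] proved stability for the non-renormalizable case $\gamma_2=0$. Myung and Park [6] considered the renormalizable case $\gamma_2=-2\gamma_0$. They proposed a linearized equation, which they described as a guess, and could not analyze it. Calcagni, Modesto and Myung [7] then changed the theory by replacing $-\square$ with the Lichnerowicz operator $\Delta_L$, which reduces the perturbation equation to Einstein's. This was extended to all perturbative orders in [8], where it is also remarked, in a discussion of wave propagation, that the linear equation holds with $\square$ as well. To our knowledge, the original problem has remained open.

There are reasons to expect a different answer for $\square$. Infinitely many complex poles appear when a ghost-free propagator is modified by loops [9] or by a background [10], in particular on de Sitter space [11]. Black hole quasinormal modes of such complex-mass states, including unstable ones, were studied in a scalar model in [12].

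In this work we treat the gravitational equation itself. We reduce it to an eigenvalue problem for a compact operator, find an exact growing mode at a special radius (Theorem 1), and prove instability for all radii (Theorem 2). This contrasts with fourth-order gravity, where the Gregory–Laflamme mode [13] affects only small black holes [14].

## 2. Non-local gravity

We use the signature $(-+++)$ and the action of [6],
$$S=\frac{2}{\kappa^2}\int d^4x\sqrt{|g|}\,\big[R+R\gamma_0(\square)R+R_{\mu\nu}\gamma_2(\square)R^{\mu\nu}\big],\tag{1}$$
$$\gamma_2(\square)=-2\gamma_0(\square)=-F(-\square),\qquad F(z)=\frac{e^{H(z)}-1}{z}.\tag{2}$$
The entire function is
$$H(z)=\beta\int_0^{q(z)}\frac{1-e^{-w}}{w}\,dw .\tag{3}$$
Here $q$ is a real polynomial of degree $N\ge1$ with $q(0)=0$ and positive leading coefficient, and $\beta N=n+1$ with an integer $n\geq1$. Kuz'min's choice [1] has $N=1$. In the choice of Tomboulis and Modesto [2,3], $q$ is a square and $\beta=1/2$.

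In terms of the exponential integral $E_1$,
$$H=\beta(\gamma_E+\ln q)+E,\qquad E=\beta E_1(q),\qquad E_1(w)=\frac{e^{-w}}{w}\big(1+O(1/w)\big),\tag{4}$$
where the last formula holds for large $w$ with $|\arg w|\le 3\pi/4$. Put $\Theta=\pi/2N$ and $\Sigma_\vartheta=\{|\arg z|\le\vartheta\}$. For $\vartheta<\Theta$ one has $e^{H}=cz^{n+1}(1+O(1/z))$ at infinity in $\Sigma_\vartheta$.

## 3. Equation of motion: Ricci-flat solutions

The non-local part of (1) is quadratic in the Ricci tensor, so its first variation vanishes when $R_{\mu\nu}=0$ [4]. Our background is
$$ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\omega_2^2,\qquad f=1-\frac{r_0}{r}.$$
A change of units sends $q(z)$ to $q(z/r_0^2)$ and preserves the class (3). We therefore set $r_0=1$ without restricting the mass.

## 4. Perturbations: linearized equations

### 4.1 The exact equation

On symmetric tensors define
$$A=-\bar\square,\qquad (Wh)_{\mu\nu}=2\bar R_{\mu\alpha\nu\beta}h^{\alpha\beta},\qquad B=\Delta_L=A-W,\qquad \mathcal Rh=2\,\delta R_{\mu\nu}(h).$$
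Then $B=\mathcal R+\mathcal N$, where $\mathcal Nh=-2\bar\nabla_{(\mu}(\bar\nabla^\alpha h_{\nu)\alpha}-\frac12\bar\nabla_{\nu)}h^\alpha{}_\alpha)$. Gauge invariance and the Bianchi identity give $\mathcal{RN}=\mathcal{NR}=0$. Hence $\mathcal R$ and $\mathcal N$ commute with $B$.

The quadratic part of (1) is proportional to
$$\int\Big[\tfrac12\,h\cdot\delta G(h)+\delta G(h)\cdot F(A)\,\delta R(h)\Big].$$
The operators $\delta G$ and $A$ are formally symmetric, and $A$ commutes with trace reversal. The linearized equation is therefore
$$\mathcal R\big[h+F(A)\mathcal Rh\big]=0.\tag{5}$$
For the gauge-invariant tensor $\psi=\mathcal Rh$ it reads
$$\psi+\mathcal RF(A)\psi=0.\tag{6}$$
Conversely, if $\psi$ solves (6), then $h=-F(A)\psi$ solves (5) and $\mathcal Rh=\psi$. Equation (6) contains the term $\mathcal NF(A)\psi$, which is absent from the equation proposed in [6].

### 4.2 Modes and the meaning of the form factor

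Consider tensors proportional to $e^{\Omega t}$ in the multipole $\ell$, expanded in normalized spin-weighted harmonics and the null forms $e^\pm\propto\sqrt f\,dt\pm dr/\sqrt f$. Let $J$ be the number of factors $e^+$ minus the number of factors $e^-$. In this frame $\nabla_t=\Omega-Jf'/2$ and $\nabla_r=\partial_r$. The angular connection is that of the unit sphere plus $\sqrt f$ times constant matrices that change $J$ by $\pm1$. Thus
$$A=-\frac1{r^2}\partial_r r^2f\partial_r+\frac{(\Omega-Jf'/2)^2}{f}+\frac{\ell(\ell+1)+M_0+\ell\sqrt f\,M_1+fM_2}{r^2}.\tag{7}$$
The constant matrices $M_i$ are bounded uniformly in $\ell$. The matrix $M_0$ is minus the squared spin weight, $M_1$ changes $J$ by $\pm1$, and $M_2$ changes it by $0,\pm2$.

Also $W=\hat W/r^3$ with $\hat W$ constant. It equals $-2$ on the components $J=\pm2$, $+1$ on those with one angular index, and $-2$ on the traceless angular ones.

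Write the components as $f^{\nu/2}\phi_J/r$, with $\nu=2\Omega-J$. Let $v$ be advanced time. Since $e^{\Omega t}f^\Omega=e^{\Omega(v-r-\ln r)}$ and the forms $f^{\mp1/2}e^\pm$ are regular, the tensor is smooth on the future horizon exactly when $\phi$ is smooth at $r=1$. On $\phi$, (7) becomes
$$A=-f\partial_r^2-(\nu+1)f'\partial_r+\mathcal V,\tag{8}$$
$$\mathcal V=\Omega\Big(1+\frac1r\Big)\Big(\Omega+\frac{\Omega-J}{r^2}\Big)+\frac{\nu+1}{r^3}+\frac{\ell(\ell+1)+M_0+f^{J/2}(\ell\sqrt fM_1+fM_2)f^{-J/2}}{r^2}.$$

Let $X^s$ be the completion of $C_c^\infty([1,\infty))$ in the norm
$$\|\phi\|_s^2=\sum_J\sum_{k\le s}\int_1^\infty f^{6-J+k}\,|\partial_r^k\phi_J|^2dr .$$
Integrating $(f^c)'|u|^2$ by parts and using $f'\geq1-2f$ gives the Hardy inequality
$$\int f^{c-1}|u|^2\le\frac4{c^2}\int f^{c+1}|u'|^2+4\int f^c|u|^2\qquad(c>0).\tag{9}$$
Apart from undifferentiated terms with smooth bounded coefficients, a covariant derivative acts on $\phi$ as $\partial_r$ when it lowers $J$ and as $f\partial_r$ when it raises $J$. By (9), $\mathcal R$, $\mathcal N$ and $A$ are bounded from $X^{s+2}$ to $X^s$. The matrix $\mathcal V$ is bounded on $X^s$, because an entry that raises $J$ by $j$ contains $f^j$.

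Elements of $\bigcap_sX^s$ are smooth on the future horizon and square integrable at infinity with all derivatives. A **growing mode** is a solution $h\in\bigcap_sX^s$ of (5) with $\operatorname{Re}\Omega>0$ and $\delta R_{\mu\nu}(h)\ne0$. Such a mode is not pure gauge.

**Lemma 1.** *Fix $\ell$, $\Omega$ and $\vartheta>0$, and let $s$ be large. For large $z\notin\Sigma_\vartheta$, the map $A-z:X^{s+2}\to X^s$ is invertible, and its inverse has norm $O(1/|z|)$ on $X^s$. The same holds for $B$.*

*Proof.* We commute with $\partial_r$, as in [15]. The bounded terms $\mathcal V$ and $W$ may be dropped. For one component put $m=6-J$, $c=m+s$ and $u=\partial_r^s\phi$. Up to terms with at most $s$ derivatives of $\phi$,
$$\partial_r^sA\phi=\mathcal Lu-(\nu-m)f'u',\qquad \mathcal L=-f^{-c}\partial_rf^{c+1}\partial_r .$$
Integration by parts and $f''<0$ give
$$\int f^c\bar u\,\mathcal Lu=Q:=\int f^{c+1}|u'|^2,\qquad \int f^c|\mathcal Lu|^2\ge\int f^{c+2}|u''|^2 .$$
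By (9), the term $(\nu-m)f'u'$ has relative size $O(|\nu-m|/c)$ in both expressions, modulo lower-order terms. So for any $\eta>0$ and large $s$,
$$|\langle\phi,A\phi\rangle_s-Q|\le\eta Q+C\|\phi\|_s^2,\qquad \|\phi\|_{s+2}\le C(\|A\phi\|_s+\|\phi\|_s).$$
These estimates give injectivity, closed range and the resolvent bound, uniformly as $\nu$ moves along the segment to $m$.

For $\nu=m$ the operator is non-negative in $L^2(f^m dr)$. For $z<0$, the solution regular at $r=1$ and the solution decaying at infinity are then independent. Their Green function solves the equation for compactly supported data. Surjectivity follows by the method of continuity. ∎

We give the form factor its standard meaning through the holomorphic functional calculus [16]. Let $g$ be holomorphic near the spectrum, with $g=cz^d+O(|z|^{d-1})$ at infinity in a sector. For large $\mu$ set
$$g(A)=(A+\mu)^d\Big[c+\frac1{2\pi i}\oint\Big(\frac{g(z)}{(z+\mu)^d}-c\Big)(z-A)^{-1}dz\Big].\tag{10}$$
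The contour surrounds the spectrum and goes to infinity inside the sector. Then $g(A)$ maps $X^{s+2d}$ to $X^s$. This rule reproduces polynomials, and in flat space it gives the Fourier multiplier $g(\Omega^2+\mathbf k^2)$. It applies to $F$ and $e^{\pm H}$.

### 4.3 Reduction to a compact operator

**Lemma 2.** *For large $s$, the operator*
$$K=\mathcal R\,e^{-H(B)}\big[F(A)-F(B)\big]\tag{11}$$
*is compact on $X^s$. If $\operatorname{Re}\Omega>0$, a growing mode exists exactly when $1+K$ is not invertible.*

*Proof.* The map $W:X^{s+2}\to X^s$ is compact, by Rellich's theorem, (9) and the decay of $W$. Hence $(A+\mu)^n-(B+\mu)^n:X^s\to X^{s-2n}$ is compact. The difference of the integrals (10) for $A$ and $B$ is a norm-convergent integral of the compact operators $(z-A)^{-1}W(z-B)^{-1}$. So $F(A)-F(B):X^s\to X^{s-2n}$ is compact, and $\mathcal Re^{-H(B)}$ maps $X^{s-2n}$ back to $X^s$.

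Next,
$$e^{H(B)}(1+K)=1+\mathcal RF(A)+F(B)\mathcal N .$$
Both (6) and $(1+K)\psi=0$ put $\psi$ in the range of $\mathcal R$, so both imply $\mathcal N\psi=0$. They are therefore equivalent.

Finally, suppose $K$ is compact on two Banach spaces, with $Y_1$ densely embedded in $Y_0$. Then the kernel and cokernel of $1+K$ satisfy
$$\dim\ker_{Y_1}\le\dim\ker_{Y_0}=\dim\operatorname{coker}_{Y_0}\le\dim\operatorname{coker}_{Y_1}=\dim\ker_{Y_1},\tag{12}$$
so the two kernels coincide. Thus the kernel lies in every $X^s$. ∎

If the form factor depends on $B$ instead of $A$, then $K=0$. This is the result of [7].

## 5. Stability analysis

### 5.1 Prototype analysis: an exact spherical mode

When $\Omega$ equals the surface gravity, the $vv$ component of the field equation closes on the horizon. This mechanism is known from shock waves [17] and pole-skipping [18]. Together with Lemma 2, it yields a global mode.

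**Theorem 1.** *If $H(-1/r_0^2)=\ln2$, there is a spherically symmetric growing mode with $\Omega=1/(2r_0)$. Such a radius exists whenever $N$ is even, in particular for the Tomboulis–Modesto form factors.*

*Proof.* Take $\ell=0$ and $\Omega=1/2$. Let $\Lambda\psi=\phi_2(1)$, which is proportional to $\psi_{vv}$ on the horizon. By (9), $\Lambda$ is bounded on $X^s$ for large $s$.

For $J=2$ we have $\nu=-1$. Both derivative terms in (8) then vanish at $r=1$, as do the couplings to other components. This gives $\Lambda A=-\Lambda$, and $\hat W=-2$ gives $\Lambda B=\Lambda$.

For any one-form mode $\chi$, one has $\nabla_v\chi_v=(\Omega-\frac12)\chi_v=0$ on the horizon. Hence $\Lambda\mathcal N=0$ and $\Lambda\mathcal R=\Lambda$. Using (10),
$$\Lambda(1+K)=\big[1+e^{-H(1)}(F(-1)-F(1))\big]\Lambda=e^{-H(1)}\big(2-e^{H(-1)}\big)\Lambda .$$
If $H(-1)=\ln 2$, then $1+K$ is not surjective, and Lemma 2 applies. For even $N$, the function $H(-x)$ runs from $0$ to $+\infty$ as $x$ does. ∎

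### 5.2 Instability of black hole for all masses

**Theorem 2.** *Fix a form factor (3), any radius $r_0>0$, and any $b>0$. For every sufficiently large $\ell$ there is an odd-parity growing mode of multipole $\ell$ with*
$$|\Omega_\ell|\asymp(\ln\ell)^b,\qquad \arg\Omega_\ell\to\frac{\pi}{4N}.$$

At high multipole $W$ is effectively of size $\ell^{-3}$. We choose $\zeta=\Omega^2$ near the edge of $\Sigma_\Theta$, where $e^{-H(\zeta)}$ compensates for this. We then show that $K$ approaches an explicit operator, and that its determinant must have a zero.

From now on we restrict to the three odd-parity components $(ta,ra,ab)$, where $a,b$ are angular indices. On them $\hat W=\operatorname{diag}(1,1,-2)$.

#### (a) Complex dilation

Let $\rho$ be the proper distance from the horizon. Multiply the static-frame components by $rf^{1/4}$ and work in $L^2(d\rho)$. By (7), both $A$ and $B$ have the form $-\partial_\rho^2+V$, where
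$$V=\zeta+\frac{\zeta}{r-1}+\frac{\ell(\ell+1)}{r^2}+V_1,\qquad |V_1|\le C\Big(\frac{|\Omega|}{|r-1|}+\frac{\ell}{|r|^2}\Big).\tag{13}$$

We have $\rho=\sqrt{r(r-1)}+\ln(\sqrt r+\sqrt{r-1})$. As a function of $\ln(r-1)$, $\ln\rho$ is holomorphic in a strip with bounded second derivative. Its derivative is positive on the real axis, with limits $1/2$ and $1$. So $r(\rho)$ extends holomorphically to a narrow sector, where $|r-1|\asymp|\rho|^2/(1+|\rho|)$ and $r=\rho+O(\ln|\rho|)$ at infinity. For small $\alpha>0$,
$$c\alpha\le\arg\big(r(e^{i\alpha}\rho)-1\big)\le C\alpha\qquad(\rho>0).\tag{14}$$
Fix such an $\alpha$, small compared with $\Theta$. Following [19], substitute $\rho\to e^\theta\rho$ in all operators, with $|\operatorname{Im}\theta|<2\alpha$. The bound (13) persists.

Put $U=|\Omega|(1+1/\rho)+\ell/(1+\rho)$. Let $\mathcal H^k$ be the completion of $C_c^\infty(0,\infty)$ in the norm $\sum_{i+j\le k}\|U^j\partial_\rho^iu\|$, and let $\mathcal H^{-k}$ be its dual. Only a fixed finite range of $k$ is needed. For imaginary $\theta$, covariant derivatives and $U$ are uniformly bounded from $\mathcal H^{k+1}$ to $\mathcal H^k$.

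**Lemma 3.** *Let $\ell$ and $|\Omega|$ be large, with $\arg\zeta$ close to $\Theta$.*

1. *For imaginary $\theta$, the maps $A,B:\mathcal H^{k+2}\to\mathcal H^k$ have uniformly bounded inverses.*
2. *For $\theta=i\alpha$, their numerical ranges lie in $\zeta+\Sigma_\vartheta$ for a fixed $\vartheta<\Theta$.*
3. *If $1+K$ is not invertible on $\mathcal H^0$ at $\theta=i\alpha$, there is a growing mode.*

*Proof.* (1) The kinetic term and the three leading terms of (13) have arguments in $[-C\alpha,\Theta+C\alpha]$, and $V_1$ is relatively small. Hence
$$\operatorname{Re}\,e^{-i\Theta/2}\langle u,Au\rangle\ge c\|u\|_{\mathcal H^1}^2,$$
and the Lax–Milgram theorem gives the case $k=-1$.

Since $|U'|\le CU^2/|\Omega|$, conjugation by $U^{k+1}$ changes this form by a relative amount $O(1/|\Omega|)$. So $Au\in\mathcal H^k$ with $k\geq0$ implies $U^{k+1}u\in\mathcal H^1$. The remaining derivatives follow from the equation and $|\partial_\rho^jV|\le CU^{2+j}$. Negative $k$ follow by duality. The proof for $B$ is the same.

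(2) By (14), the term $\zeta/(r-1)$ has argument at most $\Theta-c\alpha/2$, and this argument is positive. The kinetic and centrifugal terms have arguments $O(\alpha)$. The term $V_1$ is $o(1)$ relative to the sum of their moduli.

(3) Fix $\ell$ and $\Omega$. Up to bounded operators, $A$ and $B$ equal $e^{-2\theta}$ times a diagonal matrix of Bessel operators $-\partial_\rho^2+(\nu^2-\frac14)/\rho^2$. For $\operatorname{Re}\nu>1$, such an operator is closed on $H_0^2=\mathcal H^2$, is homogeneous of degree $-2$, and has spectrum $[0,\infty)$ [20]. By homogeneity, the resolvents of $A$ and $B$ are $O(1/|z|)$ for large $z\notin\Sigma_{5\alpha}$.

By (1) and the argument of Lemma 2, $K$ is therefore compact on $\mathcal H^0$ and holomorphic in $\theta$. Real shifts of $\theta$ are unitary equivalences, so the non-zero eigenvalues of $K$ do not depend on $\theta$.

At $\theta=0$, the space $X^s$ is densely embedded in $\mathcal H^0$. The two realizations of $K$ agree on it, because the resolvents do. Now apply (12) and Lemma 2. ∎

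We set $\theta=i\alpha$ for the rest of the proof.

#### (b) Choice of frequency

For large $T$, consider $\beta E_1(w)=-T$. By (4), it suffices to solve
$$w+\ln w+O(1/w)=-\ln(T/\beta)+i\pi(2k+1),\qquad k=\lceil T^{2Nb}\rceil .$$
Rouché's theorem gives a solution $w\sim2\pi ik$. Let $\zeta_*$ be the root of $q(\zeta_*)=w$ whose argument tends to $\Theta$, and put
$$\lambda=Tq'(\zeta_*),\qquad \Phi(z)=\frac{e^{-H(z)}}z,\qquad \tau=\Phi(\zeta_*)\,\lambda^{-3/2}\ell^{-3}.$$
The quantity $|\Phi(\zeta_*)\lambda^{-3/2}|$ is asymptotic to a constant times $e^T$ times a power of $T$. So for each large $\ell$ we can choose $T\sim3\ln\ell$ such that $|\tau|\to1$.

We look for a mode at
$$\Omega^2=\zeta=\zeta_*+\xi/\lambda,\tag{15}$$
with $\xi$ bounded. All estimates below are uniform for $\xi$ in compact sets. We write $x\lesssim y$ for $x\le\ell^{o(1)}y$. Thus $|\zeta|,|\lambda|\lesssim1$ and $e^T\lesssim\ell^3$, while $|\lambda|\to\infty$.

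Fix $\vartheta<\vartheta'<\Theta$. Let $z=\zeta'+y$, where $\zeta'=\zeta_*+O(1/|\lambda|)$ and $y\in\Sigma_{\vartheta'}$. Then $(\ln E)'=-q'(z)(1+o(1))$ and $|q'(z)|\ge c|\lambda|/T$. Moreover
$$|\arg(q'(z)y)|\le(N-1)\Theta+\vartheta'+o(1),$$
which stays below $\pi/2$. Integrating along the ray from $\zeta'$ gives
$$|E(z)|\le(T+O(1))\,e^{-c|\lambda y|/T}.\tag{16}$$
Since $E(\zeta_*)=-T$ and $n\ge1$, it follows that
$$\Big|\frac{\Phi(z)}{\Phi(\zeta_*)}\Big|\le C\Big|\frac{\zeta_*}{z}\Big|^{3}e^{-c\min(|\lambda y|,\,T)}.\tag{17}$$
Also $E'(\zeta_*)=\lambda(1+o(1))$, so
$$\frac{\Phi(\zeta_*+x/\lambda)}{\Phi(\zeta_*)}\to e^{-x}\quad\text{locally uniformly in }x\in\mathbb C.\tag{18}$$

Let $\Gamma$ be the boundary of the sector $\zeta-1/|\lambda|+\Sigma_{\vartheta'}$. By Lemma 3, for $z\in\Gamma$ and even $k$, the resolvents of $A$ and $B$ have norm $\lesssim1/|z|$ on $\mathcal H^k$. From $\mathcal H^k$ to $\mathcal H^{k+2}$ they have norm $\lesssim1$.

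Say that a holomorphic function $g$ has *order $d$ and size $M$* if, in this sector, $g=cz^d+g_1$ with $|c|\lesssim M$ and $|g_1|\lesssim M|z|^{d-1}$. Formula (10) with $\mu=0$ then gives
$$\|g(B)\|_{\mathcal H^{k+2d}\to\mathcal H^k}\lesssim M\qquad(k\text{ even}).\tag{19}$$
By (4) and (16), $e^{\pm H}$ has order $\pm(n+1)$ and size $\ell^3$. For $j\ge1$, the derivative $H^{(j)}$ has order $-j$ and size $1$.

#### (c) The limit of $K$

Let $p^2=-\partial_\rho^2+\ell(\ell+1)/\rho^2$ be the flat radial operator. The Mellin transform gives the Hardy–Rellich bound [21]
$$\|\rho^{-a}p^{-a}\|=2^{-a}\sup_{y\in\mathbb R}\left|\frac{\Gamma\big((\ell+\frac32-a+iy)/2\big)}{\Gamma\big((\ell+\frac32+a+iy)/2\big)}\right|\le C\ell^{-a},\qquad a=1,\dots,4.\tag{20}$$
For $\operatorname{Re}\sigma>0$ define
$$Y(\sigma)=\sigma^{3/2}\ell^3e^{-\sigma p^2}\rho^{-3},\qquad \mathcal M=\tau\,\operatorname{diag}(0,1,-2)\otimes Y(\lambda e^{-2i\alpha}).$$
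The argument of $\lambda e^{-2i\alpha}$ tends to $(N-1)\Theta-2\alpha$, which lies in $(-\pi/2,\pi/2)$.

**Lemma 4.** *As $\ell\to\infty$, $\|K-e^{-\xi}\mathcal M\|\to0$ on $\mathcal H^0$.*

*Proof. Step 1: commutator expansion.* Put $W_1=W$ and $W_{k+1}=W_kA-BW_k=[W_k,A]+WW_k$. A commutator with $A$ either differentiates a coefficient or produces a curvature factor. By induction, $W_k$ is a differential operator of order at most $k-1$ with coefficients $O(|r|^{-k-2})$. Since $|r|^{-1}\le CU/\ell$,
$$\|W_k\|_{\mathcal H^0\to\mathcal H^{1-k-j}}\le C\ell^{-j}\qquad(0\le j\le k+2).\tag{21}$$
Iterating the resolvent identity, with $m=n+8$, gives
$$F(A)-F(B)=\sum_{k=1}^{m-1}\frac{F^{(k)}(B)}{k!}W_k+\frac1{2\pi i}\oint_\Gamma F(z)(z-B)^{-m}W_m(z-A)^{-1}dz .$$
To justify this, first multiply $F$ by $(1+\epsilon z)^{-n-1}$ and then let $\epsilon\to0$.

Multiply the identity by $\mathcal Re^{-H(B)}$, whose norm from $\mathcal H^{-2n}$ to $\mathcal H^0$ is $\lesssim\ell^3$. In the remainder, use seven factors of $(z-B)^{-1}$ to gain fourteen derivatives, and the other $n+1$ for decay in $z$. By (21) with $j=7$, the remainder contributes
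$$\lesssim\ell^3\cdot\ell^3\cdot\ell^{-7}\int_\Gamma|z|^{-2}|dz|\lesssim\ell^{-1}.$$
In the sum, write
$$e^{-H}F^{(k)}=e^{-H}(e^H/z)^{(k)}+(-1)^{k+1}k!\,e^{-H}z^{-k-1}.$$
The first term is a polynomial in $1/z$ and derivatives of $H$, so it has order $-k-1$ and size $1$. By (19) and (21) with $j=k+1$, it contributes $\lesssim\ell^{-k-1}$. The second term has order $-n-k-2$ and size $\ell^3$. With $j=k+2$, it contributes $\lesssim\ell^{1-k}$. Only the second term with $k=1$ survives, so
$$\|K-\mathcal RB^{-1}\Phi(B)W\|\lesssim\ell^{-1}.\tag{22}$$

*Step 2: passage to flat space.* Put $B_\flat=\zeta+e^{-2i\alpha}p^2$ and $W_\flat=e^{-3i\alpha}\rho^{-3}\hat W$. By (13), $B-B_\flat$ is a multiplication operator satisfying
$$|B-B_\flat|\le C\Big[|\zeta|\Big(\frac1\rho+\frac1{\rho^2}\Big)+\frac{\ell}{\rho^2}+\frac{\ell^2}{\rho^2\sqrt{1+\rho}}\Big]\lesssim\ell^{-1/2}\,U\Big(1+\frac{\ell^2}{\rho^2}\Big).$$
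In the resolvent identity, $(z-B)^{-1}$ absorbs $U$, and $(z-B_\flat)^{-1}$ absorbs the last factor by (20). Integration over $\Gamma$ gives
$$\|\Phi(B)-\Phi(B_\flat)\|\lesssim\ell^{3-1/2}.$$

Split $W$ and $W_\flat$ at $\rho_1=\ell^{7/8}$. By (19) and (20), both $\|\Phi(B)(1+\rho)^{-4}\|$ and $\|\Phi(B_\flat)\rho^{-4}\|$ are $\lesssim\ell^{-1}$. So the region $\rho<\rho_1$ contributes $\lesssim\rho_1/\ell$ to $\Phi(B)W$ and to $\Phi(B_\flat)W_\flat$. For $\rho>\rho_1$ we have $|W|\le C\ell^{-21/8}$ and $|W-W_\flat|\lesssim\ell^{-7/2}$. Altogether,
$$\|\Phi(B)W-\Phi(B_\flat)W_\flat\|\lesssim\ell^{-1/8}.\tag{23}$$

*Step 3: the constraint.* The coefficient of $\partial_t^2$ in the flat-space operator $\mathcal R$ is $P=\operatorname{diag}(0,1,1)$. Both $\mathcal R-\zeta P$ and $B-\zeta$ are sums of terms $O(|\zeta|)(\ell/\rho)^i\partial_\rho^j$ with $1\le i+j\le2$. By (20) and integration by parts, each such term applied to $u$ has norm at most $C|\zeta|(\|pu\|+\|p^2u\|)$. Since $\mathcal RB^{-1}$ is uniformly bounded and
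$$\mathcal RB^{-1}-P=\zeta^{-1}\big[(\mathcal R-\zeta P)-\mathcal RB^{-1}(B-\zeta)\big],$$
we obtain
$$\|(\mathcal RB^{-1}-P)u\|\le C(\|pu\|+\|p^2u\|).$$
For $j=1,2$, the spectral theorem, (17) and (20) give
$$\|p^j\Phi(B_\flat)W_\flat\|\le C\ell^{-3}\sup_{y>0}y^{(3+j)/2}\,|\Phi(\zeta+e^{-2i\alpha}y)|\le C|\lambda|^{-j/2}\to0 .$$
Together with (22) and (23), this shows $\|K-P\Phi(B_\flat)W_\flat\|\to0$.

*Step 4: the Gaussian limit.* Convergence on bounded sets comes from (18), and the tails are controlled by (17). Hence
$$\sup_{y>0}|\lambda y|^{3/2}\,\Big|\frac{\Phi(\zeta+e^{-2i\alpha}y)}{\Phi(\zeta_*)}-e^{-\xi-\lambda e^{-2i\alpha}y}\Big|\to0 .$$
By (20) with $a=3$ and $P\hat W=\operatorname{diag}(0,1,-2)$, this gives $\|P\Phi(B_\flat)W_\flat-e^{-\xi}\mathcal M\|\to0$. ∎

#### (d) Traces of the limiting operator

Let $\arg\sigma$ range over a compact subset of $(-\pi/2,\pi/2)$. By (20), $\|Y(\sigma)\|\le C$. The Hankel transform gives the Hilbert–Schmidt norm:
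$$\|Y(\sigma)\|_2^2=|\sigma|^3\ell^6\int_0^\infty e^{-2k^2\operatorname{Re}\sigma}k^5dk\int_0^\infty\frac{J_{\ell+1/2}(x)^2}{x^5}dx\le C\ell .\tag{24}$$
Here we used that the Bessel integral equals $\frac3{16}\Gamma(\ell-\frac32)/\Gamma(\ell+\frac72)$ [22].

For $k\ge2$, the trace $\operatorname{tr}Y(\sigma)^k$ is holomorphic in $\sigma$. It is constant for positive $\sigma$ by dilation invariance, so it is constant everywhere. By cyclicity it equals the trace of the $k$-th power of the positive operator
$$Y_+=\ell^3\rho^{-3/2}e^{-p^2}\rho^{-3/2}.$$

Let $u$ lie in the span of the Dirichlet sine functions on $[\ell,2\ell]$ with wave number at most $1$. This space has dimension at least $\ell/4$, and on it $\|pu\|^2\le3\|u\|^2$. For $\tilde u=(\rho/\ell)^{3/2}u$, Jensen's inequality gives
$$\langle\tilde u,Y_+\tilde u\rangle=\langle u,e^{-p^2}u\rangle\ge e^{-3}\|u\|^2\ge\frac{\|\tilde u\|^2}{8e^3}.$$
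The min–max principle and (24) now yield
$$\tfrac14(8e^3)^{-k}\le\ell^{-1}\operatorname{tr}Y(\sigma)^k\le C^k\qquad(k\ge2).\tag{25}$$

#### (e) Proof of Theorem 2

We use the logarithm of a determinant, as is done for non-self-adjoint semiclassical operators [23]. Put $\mathcal E=K-e^{-\xi}\mathcal M$, which is holomorphic in $\xi$. On any fixed disc, Lemma 4 allows us to define, for large $\ell$,
$$D_\ell(\xi)={\det}_2\big[1+e^{-\xi}(1+\mathcal E)^{-1}\mathcal M\big].$$
Its zeros are exactly the points where $1+K$ is not invertible.

The regularized determinant satisfies [24]
$$|{\det}_2(1+Z)|\le e^{\|Z\|_2^2/2},\qquad \ln{\det}_2(1+Z)=\sum_{k\ge2}\frac{(-1)^{k+1}}k\operatorname{tr}Z^k\quad(\|Z\|<1).$$
By (24), $\ell^{-1}\ln|D_\ell|$ is bounded above on compact sets, uniformly in $\ell$.

We claim that some fixed disc contains a zero of $D_\ell$ for all large $\ell$. Suppose not. Then along a sequence $\ell\to\infty$, every fixed disc is eventually free of zeros. Pass to a subsequence on which $\tau\to\tau_\infty$ and $\ell^{-1}\operatorname{tr}Y^k\to y_k$ for each $k\ge 2$.

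For $k\ge2$, inserting the factors $(1+\mathcal E)^{-1}$ changes $\operatorname{tr}\mathcal M^k$ by at most $C^k\|\mathcal E\|\,\ell$. Thus, for large $\operatorname{Re}\xi$,
$$\ell^{-1}\ln D_\ell(\xi)\to G(e^{-\xi}),\qquad G(x)=\sum_{k\ge2}\frac{(-1)^{k+1}}k\big(1+(-2)^k\big)\,y_k\,(\tau_\infty x)^k .$$
Since there are no zeros, these logarithms continue holomorphically to each fixed disc, with real parts bounded above. By the Borel–Carathéodory inequality and Vitali's theorem, they converge to an entire function of $\xi$.

This limit has period $2\pi i$, so $G$ extends holomorphically to $\mathbb C\setminus\{0\}$. It is also holomorphic at $0$, so it is entire. But $|\tau_\infty|=1$ and $|1+(-2)^k|\ge1$, so (25) shows that its radius of convergence is at most $8e^3$. This contradiction proves the claim.

Lemma 3(3) now gives a growing mode at a frequency (15) with bounded $\xi$. Since $|\zeta_*|\asymp T^{2b}$, $\arg\zeta_*\to\pi/2N$ and $T\sim3\ln\ell$, the frequency has the stated asymptotics. ∎

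## 6. Discussions

We have shown that no Schwarzschild black hole is linearly stable in the theory (1)–(3), although this theory is ghost-free around Minkowski spacetime. The growth rates are unbounded. For $b>1$, the amplification over any fixed time exceeds every power of $\ell$.

The mechanism has a simple heuristic description. If $W$ is replaced by a number $w$ and the constraint is ignored, the flat-space condition $e^{H(z)}=0$, which has no roots, becomes $e^{H(z)}=-w/(z-w)$. This has complex roots for arbitrarily small $w$, as on de Sitter space [11]. A large black hole offers no protection, because weak curvature moves these roots without removing them. Theorem 2 shows that actual modes survive the Bianchi constraint, the inhomogeneity of the background and the horizon condition.

Our results concern the classical linearized equation, with the form factor defined by (10). They do not address the nonlinear evolution, or quantum prescriptions that discard complex-mass states. They also do not cover purely exponential form factors such as $H\propto z$, or actions with a Weyl-squared term or a curvature potential.

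Finally, unitarity and renormalizability are not in themselves the obstacle to stability. The theories built from $-\square$ and from $\Delta_L$ have the same flat-space propagator and the same power counting [7]. The Schwarzschild black hole is linearly stable in the second and unstable in the first, so black hole stability distinguishes between them.

## References

[1] Yu. V. Kuz'min, Sov. J. Nucl. Phys. **50** (1989) 1011.

[2] E. T. Tomboulis, arXiv:hep-th/9702146.

[3] L. Modesto, Phys. Rev. D **86** (2012) 044005, arXiv:1107.2403.

[4] Y.-D. Li, L. Modesto and L. Rachwał, JHEP **12** (2015) 173, arXiv:1506.08619.

[5] G. Calcagni and L. Modesto, Phys. Lett. B **773** (2017) 596, arXiv:1707.01119.

[6] Y. S. Myung and Y.-J. Park, Phys. Lett. B **779** (2018) 342, arXiv:1711.06411.

[7] G. Calcagni, L. Modesto and Y. S. Myung, arXiv:1803.08388.

[8] F. Briscese, G. Calcagni and L. Modesto, arXiv:1901.03267.

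[9] I. L. Shapiro, Phys. Lett. B **744** (2015) 67.

[10] A. S. Koshelev and A. Tokareva, Phys. Rev. D **102** (2020) 123518, arXiv:2006.06641.

[11] A. Tokareva, arXiv:2405.09527.

[12] A. S. Koshelev, C. Li and A. Tokareva, arXiv:2412.02678.

[13] R. Gregory and R. Laflamme, Phys. Rev. Lett. **70** (1993) 2837.

[14] Y. S. Myung, Phys. Rev. D **88** (2013) 024039.

[15] C. M. Warnick, Commun. Math. Phys. **333** (2015) 959.

[16] M. Haase, *The Functional Calculus for Sectorial Operators*, Birkhäuser, 2006.

[17] T. Dray and G. 't Hooft, Nucl. Phys. B **253** (1985) 173.

[18] M. Blake, R. A. Davison, S. Grozdanov and H. Liu, JHEP **10** (2018) 035; D. Wang and Z.-Y. Wang, arXiv:2208.01047.

[19] J. Aguilar and J. M. Combes, Commun. Math. Phys. **22** (1971) 269.

[20] L. Bruneau, J. Dereziński and V. Georgescu, Ann. Henri Poincaré **12** (2011) 547, arXiv:0911.5569.

[21] D. Yafaev, J. Funct. Anal. **168** (1999) 121.

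[22] G. N. Watson, *A Treatise on the Theory of Bessel Functions*, 2nd ed., §13.41.

[23] M. Hager, Ann. Fac. Sci. Toulouse Math. **15** (2006) 243.

[24] B. Simon, *Trace Ideals and Their Applications*, 2nd ed., Chapter 9.
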